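\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{PoincareProblem}{Poincar\'e Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sF}{\mathcal{F}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[The Noether inequalities for a foliated surface]
{A short proof of the Noether inequalities for a foliated surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sF$ be a foliation of general type on a smooth complex projective surface.
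L\"u and Tan bounded its volume from below in terms of its geometric genus by three
sharp inequalities. The third holds for algebraically integrable foliations, and so
gives a test for transcendence. We give a short proof of all three, including the
statements on equality. The proof uses intersection numbers on one relatively minimal
model, and needs no analysis of non-reduced singularities. It also shows that equality
in the third inequality forces the general leaf to be hyperelliptic of genus $p_g(\sF)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec-intro}

The purpose of this note is to simplify the proof of the Noether inequalities of
L\"u and Tan \cite{LT24}, which give a numerical approach to a classical question.

\begin{PoincareProblem}
How can one tell whether a foliation on a complex projective surface has a rational
first integral?
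\end{PoincareProblem}

A foliation with such a first integral is called \emph{algebraically integrable}, and
any other foliation is called \emph{transcendental}. The property is birational, so one
may try to detect it by birational invariants, such as the volume $\vol(\sF)$, the
geometric genus $p_g(\sF)$, or the Chern number $c_1^2(\sF)$ introduced in \cite{LT24}.
For a surface of general type, Noether's inequality reads $\vol(S)\geq 2p_g(S)-4$.
Its analogue for foliations is the following.

\begin{theorem}[{L\"u--Tan, \cite[Theorem 1.9]{LT24}}]\label{thm-main}
Let $\sF$ be a foliation of general type on a smooth complex projective surface $S$.
Put $p=p_g(\sF)$, and denote by $\varphi$ the canonical map of $\sF$ and by
$\Sigma\subseteq\bbp^{p-1}$ its image. Then $c_1^2(\sF)=\vol(\sF)$, and this number
satisfies the following.
\begin{enumerate}[$(i)$]
\item One has
\begin{equation}\label{eqn-noe1}
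\vol(\sF)\geq p-2.
\end{equation}
In case of equality, $\varphi$ is birational onto $\Sigma$, and $\Sigma$ is a surface
of minimal degree $p-2$.
\item If $p>0$ and $\vol(\sF)\neq p-2$, then
\begin{equation}\label{eqn-noe2}
\vol(\sF)\geq p-2+\frac1p.
\end{equation}
In case of equality, $\Sigma$ is a curve.
\item If $\sF$ is algebraically integrable, then
\begin{equation}\label{eqn-noe3}
\vol(\sF)\geq p-\frac32+\frac{3}{2(2p+1)}=p-1-\frac{p-1}{2p+1}.
\end{equation}
In case of equality, $\Sigma$ is a curve.
\end{enumerate}
\end{theorem}

Thus a foliation of general type which violates \eqref{eqn-noe3} is transcendental.
All three bounds are attained \cite[\S\,9]{LT24}. The examples given there for
\eqref{eqn-noe3} are hyperelliptic fibrations, and the proof below shows that this is
unavoidable.

\begin{corollary}\label{cor-equality}
If an algebraically integrable foliation $\sF$ of general type attains equality in
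\eqref{eqn-noe3}, then its general leaf is a hyperelliptic curve of genus $p_g(\sF)$.
\end{corollary}

Most of the difficulty lies in (iii). In \cite{LT24} the cases $\dim\Sigma=2$ and
$\dim\Sigma=1$ are treated separately. In each, $S$ is contracted to $\bbp^2$ or to a
Hirzebruch surface, and the resulting non-reduced singularities are classified and
resolved case by case \cite[\S\S\,4.2 and 8]{LT24}. The second case also relies on
\cite{Lu24}. Xu \cite{Xu25} later obtained (i) and (ii) from inequalities for arbitrary
big divisors, and pointed out that his invariant does not capture (iii). We know of no
other proof of (iii).

We stay on a relatively minimal model and treat both dimensions of $\Sigma$ together.
Let $K_{\sF}=P+N$ be the Zariski decomposition, and let $Z$ be the fixed part of
$|K_{\sF}|$. If $\vol(\sF)<p-1$, then the moving part has positive degree on at most
one component of $Z$. This gives (i) and (ii) at once. For (iii) there are two
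possibilities.
\begin{enumerate}[(1)]
\item The divisor $Z$ is supported on $N$. Then the cone theorem shows that
$\eps K_S+P$ is nef for $\eps=p-1-\vol(\sF)$, while algebraic integrability gives
$(K_S-P)^2\leq0$. These two facts bound $\eps$.
\item Some component $D$ of $Z$ lies outside $N$. Then the single number $P\cdot D$,
for a suitable $D$, supplies the missing volume. In the extremal case the denominator
$2p+1$ comes from Wiman's bound $4g+2$.
\end{enumerate}

Several of the tools are known. The proof of (i) and (ii) is essentially that of
\cite{Xu25}, specialized to foliations. Lemmas \ref{lem-chain} and \ref{lem-noninv} and
formula \eqref{eqn-orbifold} appear, up to notation, in the work of Guo, Hu and L\"u on
the case $p_g(\sF)=1$ \cite[\S\S\,2--4]{GHL26}. Pereira and Svaldi \cite{PS19} had
earlier estimated $P\cdot D$ for invariant curves $D$ meeting $N$, and had studied the
divisors $P+\eps K_S$. Lemma \ref{lem-chern} and its proof are from
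\cite[\S\,5.2]{LT24}. We include proofs of all that we use from these papers. The new
part is the derivation of (iii) through (1) and (2).

Section \ref{sec-pre} lists the standard results that we quote. Section
\ref{sec-zariski} compares $Z$ with $N$. Section \ref{sec-alg} contains two lemmas on
algebraically integrable foliations, one for each possibility above. Theorem
\ref{thm-main} and Corollary \ref{cor-equality} are proved in Section
\ref{sec-noether}.

\section{Preliminaries}\label{sec-pre}

\subsection{Foliated surfaces}
Every foliated surface is birational to a \emph{relatively minimal} one: its
singularities are reduced, and no $(-1)$-curve can be contracted keeping them reduced
\cite[Theorem 1.1 and Proposition 5.1]{Bru15}. The invariants in Theorem \ref{thm-main}
and the canonical map are computed on such a model. So we assume throughout that
$(S,\sF)$ is relatively minimal and of general type, that is, $K_{\sF}$ is big. Write
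$$K_{\sF}=P+N$$
for the Zariski decomposition. Then $p=h^0(S,K_{\sF})$ and $\vol(\sF)=P^2>0$.

By the tangency formula \cite[Proposition 2.2]{Bru15}, an irreducible curve $D$ which
is not $\sF$-invariant satisfies
\begin{equation}\label{eqn-tang}
K_{\sF}\cdot D+D^2\geq0.
\end{equation}

\begin{theorem}[{McQuillan, \cite{McQ08}, \cite[Theorem 8.1]{Bru15}}]\label{thm-mcq}
Each connected component of $\Supp N$ is a string $C_1+\cdots+C_r$ of smooth rational
invariant curves with $C_i^2\leq-2$, in which consecutive curves meet transversely at
one point $x_i=C_i\cap C_{i+1}$ and other pairs are disjoint. One has
$$K_{\sF}\cdot C_1=-1,\qquad K_{\sF}\cdot C_i=0\quad(i\geq2).$$
The singularities of $\sF$ on the string are $x_1,\dots,x_{r-1}$ and one more point
$x_r\in C_r$, and they are non-degenerate.
\end{theorem}

By a \emph{chain} we always mean a connected component of $\Supp N$, numbered in this
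way.

\subsection{Algebraic surfaces}
We use three classical facts.

\emph{The Hodge index theorem.} If $X,Y$ are $\mathbb{Q}$-divisors with $X^2>0$ and
$X\cdot Y=0$, then $Y^2<0$ or $Y\equiv0$.

\emph{Surfaces of minimal degree} \cite[\S\,4.3]{GH78}. An irreducible non-degenerate
surface in $\bbp^{p-1}$ has degree at least $p-2$. If its degree is $p-2$, then the
surface and its general hyperplane section are rational.

\emph{The cone theorem} \cite[Theorems 1.24 and 1.28]{KM98}. If $S$ is neither $\bbp^2$
nor a $\bbp^1$-bundle, then its closed cone of curves is generated by the part on which
$K_S\geq0$ together with the classes of the $(-1)$-curves.

\section{The Zariski decomposition and the fixed part}\label{sec-zariski}

\subsection{The negative part}
Let $C_1+\cdots+C_r$ be a chain, and put $e_i=-C_i^2$. Let $b_i$ be the coefficient of
$C_i$ in $N$, and set $b_0=1$, $b_{r+1}=0$. The equations $P\cdot C_i=0$ give the first
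of the recursions
\begin{equation}\label{eqn-rec}
e_ib_i=b_{i-1}+b_{i+1},\qquad e_i\mu_i=\mu_{i-1}+\mu_{i+1}\qquad(1\leq i\leq r).
\end{equation}
The second, with $\mu_0=0$ and $\mu_1=1$, defines integers $\mu_i$, any two consecutive
ones being coprime. Since $e_i\geq2$, induction from either end gives
$$1=b_0>b_1>\cdots>b_{r+1}=0,\qquad 0=\mu_0<\mu_1<\cdots<\mu_{r+1}.$$
By \eqref{eqn-rec}, the number $\mu_{i+1}b_i-\mu_ib_{i+1}$ does not depend on $i$. Hence
\begin{equation}\label{eqn-wronski}
\mu_{i+1}b_i-\mu_ib_{i+1}=1\qquad(0\leq i\leq r).
\end{equation}
We call $n=\mu_{r+1}\geq2$ the \emph{order} of the chain. Taking $i=r$ gives $b_r=1/n$.

By definition \cite[\S\,5.1]{LT24}, $c_1^2(\sF)=K_{\sF}^2+\sum\beta_x$. The sum is over
the singularities $x$ on $\Supp N$, and $\beta_x=1/(vw)$ when the ratio of the
eigenvalues at $x$ is $-v/w$ in lowest terms.

\begin{lemma}\label{lem-chern}
One has $c_1^2(\sF)=\vol(\sF)$.
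\end{lemma}

\begin{proof}
The Camacho--Sad indices along $C_i$ add up to $-e_i$, and the indices of the two
separatrices at $x_i$ are the two ratios of the eigenvalues \cite[\S\,3.2]{Bru15}. By
induction and \eqref{eqn-rec}, the index of $C_i$ at $x_i$ is $-\mu_{i+1}/\mu_i$. So by
\eqref{eqn-wronski} a chain contributes
$$\sum_{i=1}^r\frac1{\mu_i\mu_{i+1}}
=\sum_{i=1}^r\Big(\frac{b_i}{\mu_i}-\frac{b_{i+1}}{\mu_{i+1}}\Big)
=b_1=-K_{\sF}\cdot\sum_{i=1}^rb_iC_i.$$
Therefore $c_1^2(\sF)=K_{\sF}\cdot(K_{\sF}-N)=P^2$.
\end{proof}

\subsection{The fixed part}
Suppose that $p\geq2$, and write
$$|K_{\sF}|=|M|+Z,\qquad Z=Z_N+Z'.$$
Here $M$ is the moving part, which is nef, and $Z_N$ is the part of $Z$ supported on
$\Supp N$. Along a chain, let $a_i$ be the coefficient of $C_i$ in $Z$, and put
$$u_i=a_i-b_i,\qquad s_i=(M+Z')\cdot C_i\geq0\qquad(1\leq i\leq r).$$

\begin{lemma}\label{lem-chain}
For $1\leq i\leq r$,
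\begin{equation}\label{eqn-green}
u_i=\sum_{l=1}^rs_l\,\mu_{\min(i,l)}\,b_{\max(i,l)}.
\end{equation}
In particular $a_i\geq(s_i+1)b_i>0$. Hence $a_i\geq1$, and $Z-N$ is effective with the
same support as $Z$.
\end{lemma}

\begin{proof}
Set $u_0=u_{r+1}=0$. Since $P\equiv M+Z'+(Z_N-N)$, the equations $P\cdot C_i=0$ read
\begin{equation}\label{eqn-u}
e_iu_i-u_{i-1}-u_{i+1}=s_i\qquad(1\leq i\leq r).
\end{equation}
This system has only one solution, as the chain is negative definite. For fixed $l$,
substitute the sequence $\mu_{\min(i,l)}b_{\max(i,l)}$ in the left side. The result is
$0$ for $i\neq l$ by \eqref{eqn-rec}, and $1$ for $i=l$ by \eqref{eqn-wronski}. This
proves \eqref{eqn-green}. The rest follows by keeping the term $l=i$, since $a_i$ is an
integer and $0<b_i<1$.
\end{proof}

\begin{lemma}\label{lem-connected}
Every connected component of $\Supp Z$ contains a curve on which $M$ has positive
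degree.
\end{lemma}

\begin{proof}
Let $Q\neq0$ be the part of $Z-N$ on one connected component, and suppose that
$M\cdot Q=0$. Then $Q\cdot(P-Q)=0$, so $Q^2=P\cdot Q\geq0$ and
$$(P-Q)^2=P\cdot(P-Q)\geq P\cdot M.$$
The Hodge index theorem gives first $P\cdot M>0$, and then $Q\equiv0$. This is
impossible, as $Q$ is effective.
\end{proof}

\begin{lemma}\label{lem-noninv}
Let $D$ be a non-invariant component of $Z$ with coefficient $t$. If $D$ meets the
component $C_i$ of a chain, then
$$(t+1)\,P\cdot D\geq a_i-(t+1)b_i.$$
\end{lemma}

\begin{proof}
By \eqref{eqn-tang}, $(t+1)K_{\sF}\cdot D\geq(K_{\sF}-tD)\cdot D\geq Z_N\cdot D$. Hence
$$(t+1)\,P\cdot D\geq\big(Z_N-(t+1)N\big)\cdot D.$$
On every component of $N$ which meets $D$, the degree of $M+Z'$ is at least $t$. By
Lemma \ref{lem-chain}, such a component has non-negative coefficient in $Z_N-(t+1)N$.
So we may discard all of them except $C_i$.
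\end{proof}

\section{Algebraically integrable foliations}\label{sec-alg}

In this section $\sF$ is algebraically integrable. A foliation with a rational first
integral is reduced exactly when it is induced by a fibration $f:S\to B$ whose fibers
are connected and have normal crossings. The invariant curves are then the components of
the fibers, and
$$K_{\sF}\sim K_S-f^*K_B-\sum_{y\in B}(F_y-F_{y,\red});$$
see \cite[Chapter 1 and \S\,2.3]{Bru15}. Let $F$ be a general fiber and $g$ its genus.
As $N$ lies in fibers and $P$ is nef and big,
\begin{equation}\label{eqn-fiber}
P\cdot F=K_{\sF}\cdot F=K_S\cdot F=2g-2>0.
\end{equation}
For a component $D$ of a fiber $F_0$, adjunction gives
\begin{equation}\label{eqn-adj}
K_{\sF}\cdot D=2p_a(D)-2+(F_{0,\red}-D)\cdot D.
\end{equation}

\subsection{An adjoint inequality}

\begin{lemma}\label{lem-adjoint}
\begin{enumerate}[$(i)$]
\item Every $(-1)$-curve $E$ satisfies $K_{\sF}\cdot E\geq1$.
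\item Suppose that $S$ is rational, and let $\eps>0$ be a rational number such that
$P\cdot E\geq\eps$ for all $(-1)$-curves $E$. Then
$$-2\eps\,K_S\cdot P\leq(1-\eps)P^2.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i). For non-invariant $E$ this is \eqref{eqn-tang}. If $E$ is invariant and
$K_{\sF}\cdot E\leq0$, then by \eqref{eqn-adj} it meets the rest of its fiber in at most
two points. Contracting $E$ then preserves normal crossings, contrary to relative
minimality.

(ii). By \eqref{eqn-fiber}, $-K_S$ is not effective. So the rational surface $S$ is
neither $\bbp^2$ nor a Hirzebruch surface, and $\eps K_S+P$ is nef by the cone theorem.
On the other hand, $(K_S-P)\cdot F=0$ and $F^2=0$, so $(K_S-P)^2\leq0$ by the Hodge
index theorem. Therefore
\[
0\leq(\eps K_S+P)^2-\eps^2(K_S-P)^2
=(1+\eps)\big(2\eps\,K_S\cdot P+(1-\eps)P^2\big).\qedhere
\]
\end{proof}

\subsection{The invariant curve attached to a chain}

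\begin{lemma}\label{lem-inv}
Let $D\not\subseteq\Supp N$ be an irreducible invariant curve meeting a chain
$C_1+\cdots+C_r$ of order $n$. Let $F_0$ be the fiber containing $D$, and $m$ the
multiplicity of $D$ in $F_0$. Then $D$ meets the chain only on $C_r$, and $C_i$ has
multiplicity $\mu_im/n$ in $F_0$. Moreover, one of the following holds:
\begin{enumerate}[$(i)$]
\item $P\cdot D\geq\frac12-\frac1n$;
\item $F_0$ is supported on $D$ and three chains, $P\cdot D=\frac{2g-2}{m}$, and
$m\leq4g+2$.
\end{enumerate}
\end{lemma}

The last inequality is a form of Wiman's bound \cite{Wim95} for the order of an
automorphism of a curve of genus $g$. We prove it directly.

\begin{proof}
By \eqref{eqn-adj} and Theorem \ref{thm-mcq}, every chain meets the rest of its fiber in
a single point, which lies on its last component. The equations $F_0\cdot C_i=0$ say
that the multiplicities of $C_1,\dots,C_r,D$ satisfy the same recursion as
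$\mu_1,\dots,\mu_{r+1}$, and so are proportional to them. This proves the first
assertions.

Let $x$ run over the points where $D$ meets the rest of $F_0$. Let $n_x$ be the order of
the chain through $x$, with $n_x=\infty$ if there is none. Since $N\cdot D=\sum1/n_x$,
formula \eqref{eqn-adj} gives
\begin{equation}\label{eqn-orbifold}
P\cdot D=2p_a(D)-2+\sum_x\Big(1-\frac1{n_x}\Big).
\end{equation}
Each term of the sum lies in $[\frac12,1]$. Let $\sigma$ be the sum with the term of the
given chain omitted. If (i) fails, then $0\leq P\cdot D<\frac12-\frac1n$, whence
$$1<2p_a(D)+\sigma<\tfrac32.$$
So $p_a(D)=0$, and $\sigma$ has exactly two terms, both less than $1$. As $F_0$ is
connected, it consists of $D\cong\bbp^1$ and three chains. Let $n_1,n_2,n_3$ be their
orders, and $d_\nu=m/n_\nu\leq m/2$ the multiplicities of their first components. Then
\begin{equation}\label{eqn-hurwitz}
2g-2=P\cdot F_0=m\,P\cdot D=m-d_1-d_2-d_3.
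\end{equation}

The fiber $F_0$ is simply connected, so it is not a multiple fiber. (Otherwise the
pull-back of a local coordinate on $B$ would be a proper power near $F_0$, and the
nearby fibers would be disconnected.) Let $m_\nu$ be the multiplicity of the last
component of the $\nu$-th chain. Then $\gcd(m_\nu,m)=d_\nu$, since consecutive $\mu_i$
are coprime, and $m$ divides $m_1+m_2+m_3$, since $F_0\cdot D=0$. A common divisor of
two of the $d_\nu$ therefore divides the third, and hence all multiplicities of $F_0$.
Thus the $d_\nu$ are pairwise coprime, and $d_1d_2d_3\leq m$.

Number them so that $d_1\leq d_2\leq d_3$. If $d_2=1$, their sum is at most
$\frac m2+2$. If $d_2\geq2$, then
$$d_1+d_2+d_3\leq d_1+\frac{d_2d_3}2+2\leq\frac{d_1d_2d_3}2+3\leq\frac m2+3.$$
In both cases \eqref{eqn-hurwitz} gives $m\leq4g+2$.
\end{proof}

\section{The Noether inequalities}\label{sec-noether}

If $p\leq1$, the bounds in Theorem \ref{thm-main} are at most $0$. If $p\geq2$, they are
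less than $p-1$. So the inequalities are strict, and there is nothing more to prove,
unless
\begin{equation}\label{eqn-assume}
p\geq2\qquad\text{and}\qquad\eps:=p-1-\vol(\sF)>0.
\end{equation}
We assume \eqref{eqn-assume} in the three propositions below.

Write $M\equiv kA$ as follows. If $\Sigma$ is a surface, then $p\geq3$, and we take
$k=1$ and $A\in|M|$ general. In this case
$$M^2\geq\deg\varphi\cdot\deg\Sigma\geq p-2,$$
and the first inequality is strict if $|M|$ has base points. If $\Sigma$ is a curve, we
take for $A$ a general member of the irreducible pencil with which $|M|$ is composed.
Then $k\geq p-1$, because a line bundle of degree $k$ on the base curve has at most
$k+1$ independent sections. In both cases $A$ is nef, and
\begin{equation}\label{eqn-Mk}
M^2+k\geq p-1.
\end{equation}

\begin{proposition}\label{prop-reduction}
One has $M^2+k=p-1$, and $|A|$ is base-point-free. If $\Sigma$ is a surface, then it has
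degree $p-2$ and $\varphi$ is birational onto it. If $\Sigma$ is a curve, then $A^2=0$
and $k=p-1$. Moreover, one of the following holds.
\begin{enumerate}[$(a)$]
\item $Z=0$, $\Sigma$ is a surface, and $\eps=1$.
\item $Z$ is connected and $A\cdot Z=1$. The unique component $C$ of $Z$ meeting $A$
lies in $\Supp N$, and its coefficient $b$ in $N$ satisfies
\begin{equation}\label{eqn-eps}
\eps=kb-P\cdot Z,\qquad b\leq\frac1{k+1}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop-A}
If $\sF$ is algebraically integrable and $Z'=0$, then $\eps<\dfrac{p-1}{3p-1}$.
\end{proposition}

\begin{proposition}\label{prop-B}
If $\sF$ is algebraically integrable and $Z'\neq0$, then $\eps\leq\dfrac{k}{2k+3}$.
Equality implies $g=k+1$ and $A\cdot F=2$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm-main} and Corollary \ref{cor-equality}]
The identity $c_1^2(\sF)=\vol(\sF)$ is Lemma \ref{lem-chern}. Assume
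\eqref{eqn-assume}. In case (a) of Proposition \ref{prop-reduction}, $\vol(\sF)=p-2$ and
$\varphi$ is as stated in (i). In case (b), $\eps\leq k/(k+1)$. Hence
$\vol(\sF)\geq p-2+\frac1p$ if $\Sigma$ is a curve, and
$\vol(\sF)\geq p-\frac32>p-2+\frac1p$ if $\Sigma$ is a surface. This proves (i) and
(ii).

The inequality \eqref{eqn-noe3} says that $\eps\leq\frac{p-1}{2p+1}$. If $Z'=0$, it
holds strictly by Proposition \ref{prop-A}, since $3p-1\geq2p+1$. If $Z'\neq0$, it
follows from Proposition \ref{prop-B}, since $k\leq p-1$. Equality forces $k=p-1$, so
that $\Sigma$ is a curve. It also forces $g=p$ and $A\cdot F=2$, so that $|A|$ maps $F$
two-to-one onto $\bbp^1$.
\end{proof}

\subsection{The canonical system when the volume is small}

\begin{proof}[Proof of Proposition \ref{prop-reduction}]
Since $P^2=P\cdot K_{\sF}$ and $P\equiv M+(Z-N)$,
\begin{equation}\label{eqn-vol}
\vol(\sF)=M^2+kA\cdot(Z-N)+P\cdot Z.
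\end{equation}
On a component of $Z$ which meets $A$, the degree of $M$ is at least $k$. By Lemma
\ref{lem-chain}, its coefficient in $N$ is at most $\frac1{k+1}$ times its coefficient
in $Z$. Hence
\begin{equation}\label{eqn-basic}
p-1>\vol(\sF)\geq M^2+\frac{k^2}{k+1}\,A\cdot Z.
\end{equation}

Suppose that $Z=0$. Then $N=0$ and $0<\vol(\sF)=k^2A^2<p-1$. So $k<p-1$, which means
that $\Sigma$ is a surface, and $M^2=p-2$. This is (a).

Suppose that $Z\neq0$. Then $A\cdot Z\geq1$ by Lemma \ref{lem-connected}. Compare
\eqref{eqn-basic} with \eqref{eqn-Mk}. From $\frac{k^2}{k+1}\geq\frac k2$ we get
$A\cdot Z=1$, and from $\frac{k^2}{k+1}>k-1$ we get $M^2+k=p-1$. So exactly one
component $C$ of $Z$ meets $A$, its coefficient in $Z$ is $1$, and $A\cdot C=1$. By
Lemma \ref{lem-connected}, $Z$ is connected. Now \eqref{eqn-vol} gives \eqref{eqn-eps},
and $b>0$ because $\eps>0$. This is (b).

In both cases $M^2+k=p-1$. If $\Sigma$ is a surface, this says that $M^2=p-2$. So $|M|$
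has no base points, $\deg\varphi=1$ and $\deg\Sigma=p-2$. If $\Sigma$ is a curve, it
says that $A^2=0$ and $k=p-1$. Then $A$ is a fiber of a fibration with the section
$C\cong\bbp^1$. The base is thus $\bbp^1$, and $|A|$ is base-point-free.
\end{proof}

From now on, in case (b), $C_1+\cdots+C_r$ denotes the chain containing $C$, and
$C=C_j$. Thus $a_j=1$, $b_j=b$ and $M\cdot C_j=k$.

\subsection{The fixed part is supported on the negative part}

\begin{proof}[Proof of Proposition \ref{prop-A}]
We shall apply Lemma \ref{lem-adjoint}\,(ii).

First, $A$ is a smooth rational curve and $S$ is rational. If $\Sigma$ is a surface,
this holds because $\Sigma$ has minimal degree and $\varphi$ is a birational morphism.
Suppose that $\Sigma$ is a curve, and let $x=A\cap C$. Then
$\calo_A(K_{\sF})\cong\calo_A(M+Z)\cong\calo_A(x)$. The normal bundle $N_{A/S}$ is
trivial, so the projection $T_{\sF}|_A\to N_{A/S}$ is a section of $\calo_A(x)$. It does
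not vanish at $x$, where $\sF$ is regular and tangent to $C$, hence transverse to $A$.
Thus $h^0(\calo_A(x))\geq2$, so $A\cong\bbp^1$ and $S$ is ruled over $\bbp^1$. In both
cases adjunction gives
\begin{equation}\label{eqn-KM}
K_S\cdot M=-M^2-2k=-(p-1)-k.
\end{equation}

Next we show that
\begin{equation}\label{eqn-two}
K_S\cdot P\leq-p,\qquad\text{and}\qquad
P\cdot E\geq\eps\quad\text{for every $(-1)$-curve $E$.}
\end{equation}
If $Z=0$, then $P\equiv M\equiv K_{\sF}$ and $k=\eps=1$, so this follows from
\eqref{eqn-KM} and Lemma \ref{lem-adjoint}\,(i).

Otherwise $\Supp Z$, being connected, is the chain containing $C$. Then $P\cdot Z=0$ and
$\eps=kb<1$. Moreover $s_j=k$, and $s_i=0$ for $i\neq j$. By Lemma \ref{lem-chain},
$$u_i=\mu_i\eps\geq\eps\quad(i\leq j),\qquad
u_i\geq1-b_i>1-b=u_j\geq\eps\quad(i>j).$$
In particular $u_1=kb\geq b_r$, so $u_1+u_r\geq a_r\geq1$. Adding up the equations
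\eqref{eqn-u} gives
$$K_S\cdot(Z-N)=\sum_{i=1}^r(e_i-2)u_i=k-u_1-u_r\leq k-1.$$
With \eqref{eqn-KM} this yields $K_S\cdot P\leq-p$. A $(-1)$-curve $E$ is not a
component of the chain, and $(M+Z)\cdot E\geq1$ by Lemma \ref{lem-adjoint}\,(i). So
either $P\cdot E\geq M\cdot E\geq1$, or $E$ meets some $C_i$ and $P\cdot E\geq u_i$.
This proves \eqref{eqn-two}.

Lemma \ref{lem-adjoint}\,(ii) now gives $2p\,\eps\leq(1-\eps)P^2$. Hence $\eps<1$ and
$2p\,\eps<(1-\eps)(p-1)$, which is the required inequality.
\end{proof}

\subsection{The fixed part has a component outside the negative part}

\begin{proof}[Proof of Proposition \ref{prop-B}]
We are in case (b). Since $Z$ is connected and distinct chains are disjoint, some
component $D$ of $Z'$ meets the chain containing $C$, say on $C_i$. Let $t\geq1$ be the
coefficient of $D$ in $Z$. Then $M$ contributes $k$ to $s_j$, and $tD$ contributes at
least $t$ to $s_i$. So \eqref{eqn-eps}, and \eqref{eqn-green} applied to $u_j=1-b$, give
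\begin{equation}\label{eqn-key}
\eps\leq kb-t\,P\cdot D,\qquad
(k+1)b+t\,\mu_{\min(i,j)}\,b_{\max(i,j)}\leq1.
\end{equation}

\begin{claim}\label{claim}
If $i\geq j$ and $P\cdot D\geq\frac1{t+1}-b_i$, then $\eps\leq\frac k{2k+4}$.
\end{claim}

Indeed, put $y=kb+tb_i$. Then $y\leq1-b$ by \eqref{eqn-key}, and $y\leq(k+t)b$ since
$b_i\leq b$. Hence $y\leq\frac{k+t}{k+t+1}$, and
$$\eps\leq y-\frac t{t+1}\leq\frac{k}{(k+t+1)(t+1)}\leq\frac k{2k+4}.$$

\smallskip
\noindent\textbf{Case 1.} The curve $D$ is not invariant.
If $i\geq j$, then Claim \ref{claim} applies, by Lemma \ref{lem-noninv} and $a_i\geq1$.
If $i<j$, then \eqref{eqn-green} gives $a_i\geq(t+1)b_i+kb$, so $P\cdot D\geq kb/(t+1)$
by Lemma \ref{lem-noninv}. Now \eqref{eqn-key} gives $\eps\leq kb/2$ and $(k+2)b\leq1$.
So again $\eps\leq\frac k{2k+4}$.

\smallskip
\noindent\textbf{Case 2.} The curve $D$ is invariant.
By Lemma \ref{lem-inv}, $i=r$ and $b_i=1/n$. In case (i) of that lemma, Claim
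\ref{claim} applies. In case (ii), all components of the fiber $F_0$ lie in $Z$, so $C$
is the only one which meets $A$. Therefore
$$\delta:=A\cdot F=A\cdot F_0=\frac{\mu_jm}n>0.$$
Since $|A|$ is base-point-free and $F$ is not rational, $\delta\geq2$. Also
$2g-2=P\cdot F\geq M\cdot F=k\delta$, so $g\geq k+1$. The second inequality in
\eqref{eqn-key} gives $(k+1)b\leq1-\delta/m$. Using the first one and $m\leq4g+2$, we
obtain
$$\eps\leq\frac k{k+1}\Big(1-\frac\delta m\Big)-\frac{2g-2}m
\leq\frac k{k+1}\cdot\frac{2g}{2g+1}-\frac{g-1}{2g+1}
=\frac{\frac{k-1}{k+1}\,g+1}{2g+1}.$$
The last expression is strictly decreasing in $g$, and equals $\frac k{2k+3}$ at
$g=k+1$. Hence $\eps\leq\frac k{2k+3}$, and equality requires $g=k+1$ and $\delta=2$.
\end{proof}

\begin{remark}
(i) The proof also recovers the bound $\vol(\sF)\geq p-\frac54$ of
\cite[Proposition 8.1]{LT24}, for algebraically integrable $\sF$ with $\dim\Sigma=2$.
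Here $k=1$, so $\eps\leq\frac15$ if $Z'\neq0$. If $Z'=0$, then $\eps<\frac13$, so
$Z\neq0$, and $\eps=b=1/(1+\mu_j)$ by \eqref{eqn-green}. Thus $\eps\leq\frac14$.

(ii) The position $j$ of $C$ in its chain is arbitrary above. In
\cite[\S\,8.2]{LT24} the case $j\geq2$ is set aside by means of the bound
$p-\frac32+\frac1{2(2p-1)}$, which is slightly smaller than the right side of
\eqref{eqn-noe3}. Propositions \ref{prop-A} and \ref{prop-B} give the full bound in that
case too.
\end{remark}

\begin{thebibliography}{McQ08}

\bibitem[Bru15]{Bru15}
M.~Brunella, \emph{Birational geometry of foliations}, IMPA Monographs, vol.~1,
Springer, 2015.

\bibitem[GH78]{GH78}
P.~Griffiths and J.~Harris, \emph{Principles of algebraic geometry}, Wiley, 1978.

\bibitem[GHL26]{GHL26}
Z.~Guo, B.~Hu and X.~L\"u, \emph{The volume of foliated surfaces with geometric genus
one}, arXiv:2610.19788.

\bibitem[KM98]{KM98}
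J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge
Tracts in Mathematics, vol.~134, Cambridge University Press, 1998.

\bibitem[Lu24]{Lu24}
X.~L\"u, \emph{The canonical map of a foliated surface of general type},
arXiv:2410.08465.

\bibitem[LT24]{LT24}
X.~L\"u and S.-L.~Tan, \emph{The Poincar\'e problem for a foliated surface},
arXiv:2404.16293.

\bibitem[McQ08]{McQ08}
M.~McQuillan, \emph{Canonical models of foliations}, Pure Appl. Math. Q. \textbf{4}
(2008), 877--1012.

\bibitem[PS19]{PS19}
J.~V.~Pereira and R.~Svaldi, \emph{Effective algebraic integration in bounded genus},
Algebr. Geom. \textbf{6} (2019), 454--485.

\bibitem[Wim95]{Wim95}
A.~Wiman, \emph{Ueber die hyperelliptischen Curven und diejenigen vom Geschlechte
$p=3$, welche eindeutigen Transformationen in sich zulassen}, Bihang Kongl. Svenska
Vetenskaps-Akad. Handl. \textbf{21} (1895).

\bibitem[Xu25]{Xu25}
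S.~Xu, \emph{Noether-type inequalities for big divisors via control of the negative
part}, arXiv:2510.08089.

\end{thebibliography}

\end{document}
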